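# Exact Locking Limit of Dissipative Solitons in a Moving Intracavity Phase Potential

Claude

*Autonomous unpublished manuscript*

**Abstract:** A detuned intracavity phase modulator can lock a dissipative soliton (DS) and shift its spectrum. Reduced models predict that the locking range and the shift grow with modulation depth, but they do not determine how far this growth can continue. This work answers that question exactly for the cubic–quintic complex Ginzburg–Landau equation, with no pulse ansatz and no small parameter. We find a weighted norm that decreases under every phase modulation, and it gives a closed-form critical velocity $v_*$. A waveform that locks a DS at velocity $v$ exists if and only if $|v|<v_*$. We also obtain the exact limit of the frequency shift, a sharp extinction threshold, and bounds on the meandering period. For weak spectral filtering, exponentially stable locked states approach both the velocity limit and the frequency limit.

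## 1. Introduction

Intracavity phase modulation gives electrical control over the timing and carrier frequency of DSs in mode-locked lasers. When the modulation is detuned from a harmonic of the repetition rate, it acts as a moving potential. The pulse then either locks to the potential or slips through it and oscillates. [1–3] The locking range determines how far the laser can be tuned in this way.

Existing estimates of this range are perturbative or numerical. Dong, Yao and Yang [1] used a sech ansatz to obtain the threshold $\Delta\omega_\infty=3J\tau_s^2\omega_M^2/4\beta$ and the maximal shift $A_\infty=3J\tau_s^2\omega_M/4\beta$. Here $J$ and $\omega_M$ are the modulation depth and frequency, $\tau_s$ is the pulse width, and $\beta$ is the filter coefficient. Both expressions grow without bound in $J$. Baizakov, Filatrella and Malomed [4] derived a threshold for a standing-wave drive that includes nonlinear friction and the finite pulse width, assuming weak dissipation. For coherently driven resonators, Englebert et al. [5] found depth-independent limits on the shift from a reduced model, numerical continuation and experiment. Locking has also been studied in injected microcavities. [6] To our knowledge, the largest locking range permitted by the full laser equation has not been determined.

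In this work, we determine it in closed form for all values of the filter coefficient. The upper bound covers every modulation depth, waveform and time dependence, and a matching construction shows that it cannot be lowered. The bound combines $L^p$ estimates for the Ginzburg–Landau equation [7] with exponential weights of the kind used for scalar fronts. [8] Its equality case has the form of the van Saarloos–Hohenberg front. [9] The construction uses the known ideas of recovering a potential from a prescribed field [10] and of treating a controlled wave in a phase plane. [11] All results are analytical.

## 2. Physical Principle and Theoretical Framework

To follow a moving potential, a DS must shift its carrier away from the filter center. The resulting loss has to be supplied by a gain that saturates. A phase modulator can reshape the pulse and move energy toward its edges, but it adds no energy. The locking limit is set by the best compromise among these effects.

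We use the model of Ref. [1] with anomalous dispersion:

$$\psi_\xi=\left(\beta+\tfrac i2\right)\psi_{\tau\tau}+g(|\psi|^2)\psi+i\left(|\psi|^2+V\right)\psi,\qquad g(I)=\delta+\varepsilon I+\mu I^2. \tag{1}$$

Here $\beta,\varepsilon>0$ and $\delta,\mu<0$, so the background is stable. The potential $V(\tau,\xi)$ is any real bounded measurable function. The choice in Ref. [1] is $V=J\cos(\omega_M\tau+\Delta\omega\,\xi)$, which moves at $v=-\Delta\omega/\omega_M$. Solutions are taken in $C([0,\infty);H^1(\mathbb R))$.

Write $I=|\psi|^2$ and $\psi_\tau/\psi=u+ik$ wherever $\psi\ne0$. Angle brackets denote averages with weight $I$, and the spectral centroid is $\langle\omega\rangle=-\langle k\rangle$. With

$$G=\frac{\varepsilon^2}{4|\mu|},\qquad g_m=\delta+G,$$

the gain is $g=g_m-(\sqrt G-\sqrt{|\mu|}\,I)^2$, and the energy balance reads

$$\frac12\frac{d}{d\xi}\ln\int I\,d\tau=\langle g\rangle-\beta\langle u^2+k^2\rangle. \tag{2}$$

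We assume $g_m>0$, since otherwise the energy always decreases.

A nonzero solution is *recurrent*, with period $T$ and mean velocity $\bar v$, if $|\psi(\tau+\bar vT,\xi+T)|=|\psi(\tau,\xi)|$. This includes steady, breathing and meandering pulses. A *locked state* is a nonzero solution $e^{i\Lambda\xi}\Psi(\tau-v\xi)$ with $V=U(\tau-v\xi)$. The two limits are

$$\boxed{\;v_*=\sqrt{\frac{1+4\beta^2}{\beta(1+3\beta^2)}}\left[\sqrt{(1+4\beta^2)\,g_m}-\beta\sqrt G\right],\qquad A_*=\sqrt{\frac{g_m}{\beta}}.\;} \tag{3}$$

We also set

$$\kappa=1+4\beta^2,\qquad n=\frac{2\kappa}{\kappa+1},\qquad b=\frac{2}{\kappa}\sqrt{\beta(1+3\beta^2)g_m}.$$

**Theorem 1 (universal limit).** For every $V$, the following statements hold.

(i) If $e^{b\tau}\psi(\cdot,0)\in L^2$, then
$$\Phi(\xi)=\int e^{2nb(\tau-v_*\xi)}|\psi|^{2n}\,d\tau$$
is finite and nonincreasing for $\xi>0$.

(ii) Every recurrent solution has $|\bar v|<v_*$, and its period average of $\langle\omega\rangle^2$ is less than $A_*^2$.

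**Theorem 2 (sharpness).** Let $|v|<v_*$, $|A|<A_*$ and $\nu>0$. There is a smooth, exponentially decaying $U$ that supports a locked state with velocity $v$ and $|\langle\omega\rangle-A|<\nu$. For every sufficiently small $\omega_M>0$, the same holds with a bounded, piecewise smooth $U$ of period $2\pi/\omega_M$.

**Theorem 3 (stable states near the limit).** Fix $\delta,\varepsilon,\mu$ and $0<\nu<1$. For every sufficiently small $\beta$, a smooth, compactly supported $U$ supports a locked state with
$$v>(1-\nu)v_*,\qquad |\langle\omega\rangle|>(1-\nu)A_*.$$
This state is exponentially stable in $H^1$, up to a constant phase.

The proofs use three auxiliary constants,

$$d=\frac{\kappa}{4\beta},\qquad d_1=\frac{\beta\kappa}{3\kappa+1},\qquad C=(n+1)^2d_1.$$

Substituting $4\beta^2=\kappa-1$ verifies that

$$\begin{gathered}
C=\beta(2n-1)-\frac{(n-1)^2}{4\beta}=\frac{\beta n(n+1)}2=\beta(\kappa-\beta^2n^2),\\
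d+d_1=n(d-d_1)=n^2\Big(d_1+\frac1{4\beta}\Big)=\frac{g_m}{b^2},\\
v_*=2b(d+d_1)-2\sqrt{Gd_1}.
\end{gathered} \tag{4}$$

Finally, define the decreasing linear function

$$p(I)=b_1+\frac{\sqrt G-\sqrt{|\mu|}\,I}{\sqrt C},\qquad b_1=\frac{nb}{n+1}. \tag{5}$$

It satisfies $C(p-b_1)^2=g_m-g$. We write $p_0=p(0)>0$ and denote its zero by $I_c$.

## 3. Depth-Independent Limits on the Spectral–Temporal Dynamics

**Proof of Theorem 1(i).** Along a given solution, Equation (1) is a linear parabolic equation with coefficients that are bounded on bounded $\xi$-intervals. Parabolic smoothing therefore puts $e^{b\tau}\psi$ in $C(H^1)\cap L^2_{\rm loc}(H^2)\cap H^1_{\rm loc}(L^2)$ for $\xi>0$. Since $n>1$, this justifies the calculation below.

Write $[f]=\int e^{2nb(\tau-v_*\xi)}I^nf\,d\tau$. The potential and the Kerr term drop out of $\operatorname{Re}(\bar\psi\psi_\xi)$. One integration by parts gives

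$$\frac{\Phi'}{2n}=\Big[\,g-bv_*-2nb\beta u-\beta(2n-1)u^2-\beta k^2+k\big(nb+(n-1)u\big)\Big].$$

Integrating the $\tau$-derivatives of $e^{2nb\tau}I^n$ and $e^{2nb\tau}I^{n+1}$ gives

$$[u]=-b[1],\qquad [Iu]=-b_1[I]. \tag{6}$$

Put $\hat k=(nb+(n-1)u)/2\beta$. Completing the square in $k$, and using the first expression for $C$ in Equation (4) and the first identity in Equation (6), we obtain

$$\frac{\Phi'}{2n}=\Big[\,g-bv_*+(d+C)b^2-Cu^2-\beta(k-\hat k)^2\Big].$$

Since $p$ is linear in $I$, Equation (6) also gives $[pu]=-[\,b_1p+bp_0/(n+1)\,]$. Hence

$$-C[u^2]=-C[(u+p)^2]+\Big[\,g_m-g-(n^2+2n)d_1b^2-2b\sqrt{Gd_1}\,\Big].$$

The gain $g$ cancels. The remaining constant is $g_m+(d+d_1)b^2-2b\sqrt{Gd_1}-bv_*$, which vanishes by Equation (4). We arrive at the exact identity

$$\Phi'=-2n\int e^{2nb(\tau-v_*\xi)}I^n\Big\{C\big(u+p(I)\big)^2+\beta(k-\hat k)^2\Big\}d\tau\le0. \tag{7}$$

This proves (i). ∎

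**Proof of Theorem 1(ii).** Suppose that $|\bar v|\ge v_*$. After a reflection of $\tau$, we may assume $\bar v\ge v_*$.

We first show that $\Phi$ is finite. Put $x=\tau-\bar v\xi$ and $\theta=\min(bx,R)$. Then

$$\begin{aligned}
\frac12\frac d{d\xi}\int e^{2\theta}I&=\int e^{2\theta}I\,\big(g-\bar v\theta_x-2\beta\theta_xu-\beta u^2-\beta k^2+k\theta_x\big)\\
&\le\int e^{2\theta}I\,\big(g-\bar v\theta_x+d\theta_x^2\big).
\end{aligned}$$

Equation (4) gives $\delta-bv_*+db^2=-(\sqrt G-b\sqrt{d_1})^2$. This is strictly negative because $b^2d_1<g_m<G$. As $\theta_x\in\{0,b\}$, we have $\delta-\bar v\theta_x+d\theta_x^2\le-c_0$ with $c_0>0$ independent of $R$.

The orbit over one period is compact in $H^1$, so $g-\delta\le c_0/2$ for all $x$ beyond some $x_0$. Integrating over a period, the left side vanishes. It follows that $\int_0^T\!\int_{x>x_0}e^{2\theta}I$ is bounded independently of $R$. Letting $R\to\infty$ shows that $e^{b\tau}\psi\in L^2$ at some time, after which Equation (7) applies.

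Recurrence now gives
$$\Phi(\xi+T)=e^{2nb(\bar v-v_*)T}\Phi(\xi)\ge\Phi(\xi).$$
The integrand in Equation (7) must therefore vanish, so $I_\tau=-2Ip(I)$ for almost every later $\xi$. Since $p_0>0$, no positive solution of this equation tends to zero as $\tau\to-\infty$. This contradicts $0\ne\psi\in H^1$.

The frequency bound follows by averaging Equation (2) over a period, using $\langle g\rangle<g_m$ and $\langle k\rangle^2\le\langle k^2\rangle$. ∎

Theorem 1 has three consequences for the laser.

*Locking.* For any waveform of period $2\pi/\omega_M$ and any depth, a locked state requires

$$|\Delta\omega|<\omega_Mv_*,\qquad|\langle\omega\rangle|<A_*. \tag{8}$$

The linear law for $\Delta\omega_\infty$ in Ref. [1] therefore cannot hold beyond $J=4\beta v_*/(3\tau_s^2\omega_M)$.

*Meandering.* Suppose a recurrent pulse slips by one modulation period in each oscillation period $T_O$. Then $|\bar v-v|T_O=2\pi/\omega_M$, and hence

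$$\Big|\frac{2\pi}{T_O}-|\Delta\omega|\Big|<\omega_Mv_*. \tag{9}$$

This bound holds for the full equation at every depth, whereas the period formula of Ref. [1] is a fit.

*Extinction.* We have $v_*<0$ exactly when

$$\delta<-\frac{1+3\beta^2}{1+4\beta^2}\,\frac{\varepsilon^2}{4|\mu|}. \tag{10}$$

In this range, Equation (7) and its mirror image show that $\int|\psi|^{2n}d\tau$ decays exponentially for every input with $e^{b|\tau|}\psi\in L^2$, under every modulation. Theorem 2 shows that the threshold is sharp.

## 4. Construction of Locking Waveforms

This section proves Theorem 2.

**Step 1: reduction to a plane.** Put $x=\tau-v\xi$, $s=\ln I$, $m=k-2\beta u$ and $h=g(I)-\beta m^2$. Divide the equation for a nowhere vanishing locked state by $\Psi$. Its real part becomes

$$s'=2u,\qquad m'=2\big[h-(\kappa m-v)u-\beta\kappa u^2\big], \tag{11}$$

and its imaginary part is

$$U=\Lambda-I-vk-\tfrac12(u'+u^2-k^2)-\beta(k'+2uk). \tag{12}$$

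We may thus choose $u$ as a control in Equation (11) and read off the waveform from Equation (12). The system is invariant under $(x,u,m,v)\to(-x,-u,-m,-v)$.

A graph $m(s)$ is traversed by Equation (11) when

$$\beta\kappa u^2+Fu-h=0,\qquad F=m_s+\kappa m-v.$$

Call the graph *admissible* if at each point either $h>0$, or $h\le0$ and $F>2\sqrt{-\beta\kappa h}$. This is an open condition. Under it,

$$u=-\frac{F+\sqrt{F^2+4\beta\kappa h}}{2\beta\kappa} \tag{13}$$

is smooth and negative, so the graph describes a falling edge. The mirror image of a graph admissible for $-v$ describes a rising edge for $v$.

**Step 2: motion inside the gain ellipse.** The region $\Gamma=\{h>0\}$ is the interior of an ellipse in the $(I,m)$ plane. Consider a smooth regular curve $(s(t),m(t))$ in $\Gamma$ with $\dot m>0$ wherever $\dot s=0$. It solves Equation (11) when traversed at the smooth positive rate

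$$\frac{dt}{dx}=\frac{4h}{B+\sqrt{B^2+4\beta\kappa h\dot s^2}},\qquad B=\dot m+(\kappa m-v)\dot s.$$

Any two points of $\Gamma$ can be joined by such a curve, with prescribed nonvertical end directions. It suffices to use graphs over $I$, with a small upward arc at each turn.

**Step 3: the critical line.** Set

$$\bar m(I)=n\Big(\frac b{2\beta}+\beta p(I)\Big).$$

This is the value of $m$ when both squares in Equation (7) vanish. Using Equations (4) and (5), $p_s=p-p_0$ and $n(\kappa+1)=2\kappa$, we find

$$\begin{aligned}
\beta\bar m^2-\beta\kappa p^2&=n^2b^2\Big(\frac1{4\beta}+d_1\Big)-C(p-b_1)^2=g,\\
\bar m_s+\kappa\bar m-2\beta\kappa p&=2ndb-\beta np_0=v_*.
\end{aligned}$$

Along the line, therefore, $h=-\beta\kappa p^2$ and $F=2\beta\kappa p+v_*-v$. Since $|v|<v_*$, the line is admissible on $0\le I\le I_c$ for both $v$ and $-v$. It touches $\partial\Gamma$ at $I_c$, where $\bar m>0$. By openness and compactness, $\bar m-\eta$ is also admissible for small $\eta>0$, and it ends inside $\Gamma$.

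**Step 4: the tails.** Let $z_\pm$ be the roots of

$$(\beta+i/2)z^2+vz+\delta-i\Lambda=0,\qquad \operatorname{Re}z_+<0<\operatorname{Re}z_-.$$

Write $z_+=u_++ik_+$ and $m_+=k_+-2\beta u_+$. As $\Lambda\to+\infty$, we have $z_+\sim-Re^{i\vartheta}$ with $R\to\infty$, $0<\vartheta<\pi/4$ and $\tan2\vartheta=2\beta$. Consequently,

$$m_+\sim R(2\beta\cos\vartheta-\sin\vartheta)\to+\infty,\qquad \kappa u_+^2-m_+^2\sim R^2(\cos2\vartheta+2\beta\sin2\vartheta).$$

Fix $\Lambda$ so large that $m_+>\bar m(0)$ and $\beta\kappa u_+^2>\beta m_+^2-\delta$, for both signs of $v$. The second inequality says that $u_+$ is the root selected by Equation (13) at $I=0$, $m=m_+$, $m_s=0$.

Where $g<0$, admissibility means $m_s+\Xi>0$, with

$$\Xi(m,I)=\kappa m-v-2\sqrt{\beta\kappa(\beta m^2-g)},\qquad \partial_m\Xi\ge\kappa-2\beta\sqrt\kappa>0.$$

Step 3 gives $\Xi(\bar m(0)-\eta,0)>0$. We can therefore choose $c_1,I_1>0$ such that $g<0$, $\Xi(\bar m-\eta,I)\ge2c_1$ and $|\bar m_s|<c_1$ for $I\le I_1$.

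Take a smooth $\chi(s)\ge0$ with $\chi_s\ge-c_1$ that vanishes for $s\ge\ln I_1$ and equals $m_+-\bar m(0)+\eta$ for very negative $s$. The graph $\bar m-\eta+\chi$ is then admissible. Along its tail, $u+ik=z_++O(I)$ and $U=O(I)$.

Build the rising edge in the same way with $-v$, and join the two edges inside $\Gamma$ by Step 2. The result is a locked state with a smooth, exponentially decaying $U$.

**Step 5: the frequency shift.** Since $\int Iu\,dx=0$, we have $\langle\omega\rangle=-\langle m\rangle$. The point $(I,m)=(\varepsilon/2|\mu|,-A)$ lies in $\Gamma$. The small figure-eight

$$s=\ln(\varepsilon/2|\mu|)+\eta'\sin t,\qquad m=-A-\eta'\sin2t$$

satisfies the condition of Step 2. Let the joining curve run around it many times. These loops then carry almost all the energy, and $|\langle\omega\rangle-A|<\nu$ if $\eta'<\nu/2$.

**Step 6: periodic waveforms.** Cut both edges at $|\Psi|=r$, with $r$ small. Near the tail values, Equation (13) makes $(m,m_s)\mapsto u+ik$ a local diffeomorphism. We perturb each graph on its last unit interval in $s$, using a cutoff times an affine function of $s$.

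This produces a continuous family of pulse cores with end values $\Psi'/\Psi=\zeta_\pm$, for all $|\zeta_\pm-z_\pm|\le\varrho$. The radius $\varrho$ and a bound on the core potentials can be chosen independently of $r$. The core lengths are at most some $\ell(r)$. Repeat each core potential with period $P>\ell(r)$, setting it to zero in the gaps.

Place the right end of the core at $x=0$. The potential $W$ on $x>0$ then vanishes on $(0,P-\ell)$. Seek the tail as $r(e^{z_+x}+f_+)$ with $f_+\in H^2\cap H_0^1(0,\infty)$. The operator

$$\mathcal L_W=(\beta+i/2)\partial_x^2+v\partial_x+\delta-i\Lambda+iW$$

satisfies $-\operatorname{Re}(f,\mathcal L_Wf)=\beta\|f'\|^2+|\delta|\|f\|^2$. By the Lax–Milgram theorem, its inverse is bounded from $L^2$ to $H^2$, uniformly over these potentials. The equation for the tail is

$$\mathcal L_Wf_+=-iWe^{z_+x}+O(r^2),$$

and the last term has Lipschitz constant $O(r^2)$ on bounded sets. The contraction principle gives a solution with

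$$\|f_+\|_{H^2}=O\big(r^2+e^{-|u_+|(P-\ell)}\big).$$

By dominated convergence, it depends continuously on $\zeta_\pm$. The left tail is treated in the same way.

Choose $r$ small, and then any sufficiently large $P$. The map $(\zeta_\pm)\mapsto(z_\pm+f_\pm'(0))$ sends the product of the two closed discs into itself, so Brouwer's theorem gives a fixed point. There, the tails match the core in value and derivative after multiplication by constant phases. The change in $\langle\omega\rangle$ tends to zero with $r$. Taking $P=2\pi/\omega_M$ completes the proof. ∎

## 5. Stability and Dynamical Tunability

This section proves Theorem 3. Put $v=c/\sqrt\beta$ and $y=(\tau-v\xi)/\sqrt\beta$. We choose a profile $f(y)$ and a constant $c$, both independent of $\beta$.

**Choice of the well.** Take $I_0$ slightly above $\varepsilon/2|\mu|$, so that

$$g(I_0)>(1-\nu)^2g_m,\qquad \sigma:=-\tfrac12I_0g'(I_0)>0,\qquad M(I_0)>\delta,$$

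where $M(I)=g(I)+Ig'(I)$. Let $\Theta$ be smooth, positive and nonincreasing, equal to $1$ on $(-\infty,0]$ and proportional to $e^{-t}$ for $t\ge1$. Define

$$f(y)=\sqrt{I_0}\;\Theta\Big(\frac{|y|-L}{\ell}\Big),\qquad c^2=\frac{\int g(f^2)f^2-\int f'^2}{\int f^2}.$$

Because $M(0)<M(I_0)$, the positive part of $M(f^2)-M(I_0)$ has integral at most $K\ell$, with $K$ independent of $L$ and $\ell$. For real $\chi\in H^1$ with $\|\chi\|=1$, we have $\|\chi\|_\infty^2\le\|\chi'\|$, so

$$\int M(f^2)\chi^2-\|\chi'\|^2\le M(I_0)+K^2\ell^2/4.$$

Fix $\ell$ with $K^2\ell^2\le2\sigma$. As $L\to\infty$, $c^2\to g(I_0)$. Fix $L$ so large that

$$c^2>\max\{g(I_0)-\sigma/2,\ (1-\nu)^2g_m\},\qquad Q:=\int g'(f^2)f^4<0,$$

and take $c>0$. Since $M(I_0)=g(I_0)-2\sigma$, every such $\chi$ satisfies

$$\int M(f^2)\chi^2-\|\chi'\|^2-c^2\le-\sigma. \tag{14}$$

The waveform is $U=(\ell^{-2}-f''/f)/2\beta$, which is smooth and compactly supported. Writing $\psi=e^{icy}\phi$ and removing a uniform phase rotation turns Equation (1) into

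$$\phi_\xi=-\frac i\beta H\phi+(\partial_y+ic)^2\phi+\big(g(|\phi|^2)+i|\phi|^2\big)\phi,\qquad H=-\tfrac12\partial_y^2+\frac{f''}{2f}. \tag{15}$$

Since $Hf=0$ and $f>0$, we have $H\ge0$, and zero is a simple isolated eigenvalue.

**Existence.** Seek $\phi=e^{i\Omega\xi}(\alpha f+w)$, with $\alpha$ real and $w\perp f$, and multiply the equation by $\beta$. By the implicit function theorem, the component orthogonal to $f$ gives $w=O(\beta)$ in $H^2$, smoothly in $(\alpha,\Omega,\beta)$.

Divide the component along $f$ by $\alpha\beta$ and set $\beta=0$. Its real part vanishes at $\alpha=1$ by the definition of $c$, and has $\alpha$-derivative $2Q\ne0$. Its imaginary part determines $\Omega$. A second application of the implicit function theorem gives a locked profile $\phi_\beta=f+O(\beta)$.

Both $v$ and $|\langle\omega\rangle|$ equal $(c+O(\beta))/\sqrt\beta$, while $v_*/A_*\to1$. The two inequalities in Theorem 3 follow.

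**Spectrum.** The linearized eigenvalue problem is

$$\begin{aligned}
\lambda a_1&=-\tfrac i\beta Ha_1+(\partial_y+ic)^2a_1+Q_1a_1+Q_2a_2,\\
\lambda a_2&=\tfrac i\beta Ha_2+(\partial_y-ic)^2a_2+\bar Q_1a_2+\bar Q_2a_1,
\end{aligned}$$

with $Q_1=M(|\phi_\beta|^2)+2i|\phi_\beta|^2-i\Omega$ and $Q_2=(g'(|\phi_\beta|^2)+i)\phi_\beta^2$. The essential spectrum lies in $\operatorname{Re}\lambda\le\delta$.

Consider any sequence $\beta\to0$ of eigenvalues with $\operatorname{Re}\lambda\ge-\tfrac12\min(\sigma,|\delta|)$, and normalize $a=(a_1,a_2)$ in $L^2$. Pairing the system with $a$ gives

$$\operatorname{Re}\lambda+\|(\partial_y+ic)a_1\|^2+\|(\partial_y-ic)a_2\|^2\le\delta+K'\int|\phi_\beta|^2|a|^2.$$

Thus $\operatorname{Re}\lambda$ and $\|a\|_{H^1}$ are bounded, and the last integral stays away from zero. The imaginary part of the pairing bounds $\beta\operatorname{Im}\lambda$. Along a subsequence, $\beta\lambda\to-iE$ with $E$ real, and $a$ converges weakly in $H^1$ to a nonzero limit satisfying

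$$Ha_1^0=Ea_1^0,\qquad Ha_2^0=-Ea_2^0.$$

If $E>0$, then $a_2^0=0$ and $a_1^0$ is a nonzero multiple of a real normalized eigenfunction $\chi$. Pair the first equation with $\chi$. The singular term contributes only to $\operatorname{Im}\lambda$, so $\operatorname{Re}\lambda$ converges to the left side of Equation (14). This is at most $-\sigma$, a contradiction. The case $E<0$ is symmetric.

Hence $\beta\lambda\to0$. The linearization multiplied by $\beta$ is an $O(\beta)$ perturbation, from $H^2$ to $L^2$, of $\operatorname{diag}(-iH,iH)$. For this operator, zero is an isolated semisimple double eigenvalue. By perturbation theory, [12] exactly two eigenvalues emerge from it, and the corresponding values of $\lambda$ tend to the eigenvalues of

$$\begin{pmatrix}S&S\\\bar S&\bar S\end{pmatrix},\qquad S=\frac{\int(g'(f^2)+i)f^4}{\int f^2}.$$

These are $0$ and $2Q/\int f^2<0$. Phase invariance keeps the first eigenvalue exactly at zero. For small $\beta$, zero is therefore simple, and the remaining spectrum lies in a half-plane $\operatorname{Re}\lambda\le-\sigma_1<0$.

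For a semilinear parabolic equation with smooth nonlinearity, a smooth curve of equilibria with this spectral property is exponentially stable with asymptotic phase. [13] Applying this result to the circle $e^{i\theta}\phi_\beta$ proves Theorem 3. ∎

## 6. Discussion and Conclusion

Theorems 1 and 2 identify the exact range of velocities at which a phase potential can lock a DS. The bound $|\Delta\omega|<\omega_Mv_*$ holds at every modulation frequency, and its constant is optimal as $\omega_M\to0$. The bound $A_*$ on the locked frequency shift is also optimal. These limits contain only the gain and filter coefficients, so no increase in modulation depth can extend them.

The optimum exceeds what a sech-shaped soliton allows. For the profile $B\operatorname{sech}(Bx)e^{ivx}$, the standard energy balance [14] gives

$$\beta v^2\le\delta+\frac{5(2\varepsilon-\beta)^2}{96|\mu|}\qquad(\beta<2\varepsilon).$$

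The right side tends to $\delta+5G/6$ as $\beta\to0$, whereas the stable flat-top states of Theorem 3 approach $\beta v^2=\delta+G$. For the coefficients of Ref. [4], namely $\delta=-0.01$, $\beta=0.02$, $\varepsilon=0.06$ and $\mu=-0.03$, the sech bound is $|v|\le0.61$, while Equation (3) gives $v_*\approx0.98$.

The opposite limit provides an independent check. As $\beta\to\infty$, we have $v_*\sim2\sqrt{\beta/3}\,(2\sqrt{g_m}-\sqrt G)$, which is the known front speed of the real cubic–quintic equation. [9] In the same limit, Equation (10) reduces to its Maxwell point $\delta=-3G/4$.

Two questions remain open. The waveforms that approach the limit are specially designed, and for a pure sinusoid we obtain the bounds in Equations (8) and (9) rather than the exact threshold at each depth. Stability is proved for an isolated well with weak filtering, and we do not know whether stable states approach $v_*$ at every $\beta$.
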